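\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Recoloring bounded treewidth graphs via a spare color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices and let $k \geq tw(G)+2$. Bonamy and Bousquet showed that at most $2 \cdot (n^2+n)$ single-vertex recolorings suffice to go from any proper $k$-coloring of $G$ to any other through proper $k$-colorings. We give a short, self-contained proof, with the better bound $n^2+n$. It repeats one operation $n$ times: part of two color classes is recolored greedily with the help of a spare color, and one of the two colors becomes the next spare color.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one asks whether two solutions of an instance are linked by small modifications that preserve feasibility, and how many modifications are needed. Here the solutions are the colorings of a graph, and a modification changes the color of one vertex.

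Let $G=(V,E)$ be a graph on $n$ vertices, with treewidth $tw(G)$. A \emph{$k$-coloring} of $G$ is a map $V \rightarrow \{1,\ldots,k\}$ that gives distinct colors to the two ends of each edge. The $k$-colorings are the vertices of the \emph{recoloring graph} $R_k(G)$, where two of them are joined when they disagree on a single vertex. One says that $G$ is \emph{$k$-mixing} when $R_k(G)$ is connected, and the diameter of $R_k(G)$ is called the \emph{$k$-recoloring diameter} of $G$.

Every $d$-degenerate graph is $k$-mixing for $k \geq d+2$~\cite{Cereceda,Dyer}, and Cereceda~\cite{Cereceda} conjectured that the diameter is then at most quadratic. Bonamy, Johnson, Lignos, Patel and Paulusma~\cite{BJLPP} confirmed this for chordal graphs, and showed that some chordal graphs need quadratically many steps. Bonamy and Bousquet~\cite[Theorem~2]{BB} then obtained the bound $2 \cdot (n^2+n)$ for all graphs with $k \geq tw(G)+2$. We reprove their theorem, and halve the bound along the way.

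\begin{theorem}\label{thm:tw}
Let $G$ be a graph on $n$ vertices and let $k \geq tw(G)+2$. Then $R_k(G)$ is connected and has diameter at most $n^2+n$.
\end{theorem}

The proof in~\cite{BB} normalizes a tree decomposition, partitions the vertices into families, and makes a given coloring constant on each family, working from the leaves up. Each round clears a color from a subtree, by merging vertices and by an inner induction. A lemma on cliques finally connects the resulting colorings.

Feghali~\cite{FeghaliTW} published a shorter proof. However, as he points out in~\cite{Feghali10}, it only yields $\mathcal{O}(tw(G) \cdot n^2)$. The same loss occurs with the usual reduction to chordal graphs, which identifies vertices that share a bag and a color (see for instance~\cite{BBH,WangLu}). The chordal graph then depends on the coloring, so the theorem of~\cite{BJLPP} leads to two unrelated $(tw(G)+1)$-colorings. Matching them one color class at a time costs a factor of order $tw(G)$.

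\medskip

Like Bonamy and Bousquet, we pass through a coloring of a chordal supergraph, and we make use of colors that are absent from a subtree. The simplification comes from going in the opposite direction: we \emph{start} from a coloring of the supergraph and move towards an arbitrary coloring of $G$, from the root down. A spare color is available at the start, and each round leaves one behind for the next, so no procedure for clearing a color is needed. We use no families, no merging, no induction on the width, and no earlier result on recoloring.

Two other ideas are borrowed. Fixing the vertices in order, at the price of one recoloring of each later vertex per round, is the scheme used by Cereceda~\cite{Cereceda} for $k \geq 2d+1$ and by Feghali~\cite{Feghali10} for $10$-colorings of planar graphs. The good behavior of two color classes along a perfect elimination ordering is familiar from Kempe changes in chordal graphs~\cite{BHI}.

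Section~\ref{sect:prelim} recalls two standard facts, and Section~\ref{sect:proof} contains the proof of Theorem~\ref{thm:tw}.

\section{Preliminaries}\label{sect:prelim}

A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$, called \emph{bags}, such that each edge of $G$ lies within a bag and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} $tw(G)$ is the least $t$ for which there is such a tree with bags of size at most $t+1$. The next two lemmas are classical, and we prove them for completeness.

\begin{lemma}\label{lem:order}
There are a supergraph $H$ of $G$ on $V$ and an order $v_1,\ldots,v_n$ of $V$ such that, for every vertex $v$, the set $N^-(v)$ of earlier neighbors of $v$ in $H$ is a clique of $H$ of size at most $tw(G)$.
\end{lemma}
\begin{proof}
Root an optimal tree decomposition, and join two vertices in $H$ when they share a bag. Let $r(v)$ be the node nearest to the root whose bag contains $v$, and order $V$ by non-decreasing depth of $r(v)$. If $u \in N^-(v)$ and the bag of a node $p$ contains $u$ and $v$, then $r(v)$ lies on the path from $p$ to $r(u)$. Hence the bag of $r(v)$ contains all of $N^-(v) \cup \{v\}$.
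\end{proof}

We fix $H$ and this order from now on. For $1 \leq i \leq n+1$, let $H_i$ be the subgraph of $H$ induced by $\{v_j : j \geq i\}$. Components are viewed as vertex sets. For $C \subseteq V$, the set $N[C]$ consists of the vertices of $C$ and their neighbors in $H$.

\begin{lemma}\label{lem:boundary}
If $C$ is the component of $v_i$ in $H_i$, then $N[C]=C \cup N^-(v_i)$.
\end{lemma}
\begin{proof}
Let $u \in N[C] \setminus C$. Since $C$ is a component of $H_i$, the vertex $u$ is earlier than $v_i$. Take a shortest path from $u$ to $v_i$ in $H[C \cup \{u\}]$. If it has an internal vertex, then its latest vertex is internal. The two neighbors of that vertex on the path are adjacent by Lemma~\ref{lem:order}, which contradicts minimality. So $u \in N^-(v_i)$. The other inclusion is clear.
\end{proof}

\section{Bounded treewidth graphs}\label{sect:proof}

Let $k \geq tw(G)+2$ and let $\alpha$ be a $k$-coloring of $G$, our target. We give $v_1,\ldots,v_n$ their target colors in turn. Informally, the vertices that are still waiting respect all their edges in $H$, and each component that they form has a spare color. We first state this invariant, then show that one round preserves it.

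\subsection{Ready colorings}

For $1 \leq i \leq n+1$, a map $c : V \rightarrow \{1,\ldots,k\}$ is \emph{$i$-ready} if:
\begin{enumerate}[(i)]
\item $c(v_j)=\alpha(v_j)$ for every $j<i$.
\item $c(v_j) \notin c(N^-(v_j))$ for every $j \geq i$.
\item For every component $C$ of $H_i$, some color of $\{1,\ldots,k\}$ is not in $c(N[C])$. Such a color is \emph{spare} for $C$.
\end{enumerate}

\begin{remark}\label{rem:proper}
By (ii), an edge of $H$ with at least one end in $H_i$ has ends of distinct colors. By (i), so do the remaining edges of $G$. Thus an $i$-ready map is a $k$-coloring of $G$.
\end{remark}

\subsection{Reaching the target coloring}

\begin{lemma}\label{lem:round}
For $1 \leq i \leq n$, every $i$-ready coloring $c$ is at distance at most $n-i+1$ in $R_k(G)$ from an $(i+1)$-ready coloring $c'$.
\end{lemma}
\begin{proof}
Put $a=\alpha(v_i)$ and $b=c(v_i)$. If $a=b$, then $c$ is already $(i+1)$-ready, so assume $a \neq b$. Let $C$ be the component of $v_i$ in $H_i$ and let $s$ be a spare color for $C$. We have $s \neq b$, but $s=a$ is allowed. Let $X$ be the set of vertices of $C$ colored $a$ or $b$. We recolor $X$ with $a$ and $s$, so that $b$ becomes spare.

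Set $c'=c$ outside $X$, and $c'(v_i)=a$. Go through the other vertices $w$ of $X$ in order, and choose $c'(w) \in \{a,s\} \setminus c'(N^-(w))$ as follows.
\begin{itemize}
\item If $N^-(w)$ is disjoint from $X$, then $c'$ agrees with $c$ on $N^-(w) \subseteq N[C]$, and we take $c'(w)=s$.
\item Otherwise, let $x \in N^-(w) \cap X$. By Remark~\ref{rem:proper}, $\{c(x),c(w)\}=\{a,b\}$, and in particular $s \neq a$. Since $N^-(w)$ is a clique, any other vertex $u \in N^-(w)$ is adjacent in $H$ to both $x$ and $w$, so $c(u) \notin \{a,b\}$ by the same remark. Hence $u \notin X$ and $c'(u)=c(u) \notin \{a,s\}$. We take for $c'(w)$ the color of $\{a,s\}$ other than $c'(x)$.
\end{itemize}

Let us check that $c'$ is $(i+1)$-ready. Condition (i) is clear. Condition (ii) holds on $X \setminus \{v_i\}$ by construction. It holds on $C \setminus X$, where no vertex is colored $a$ or $s$, and on the rest of $H_{i+1}$, which has no neighbor in $X$. As for (iii), $c'$ does not use $b$ on $C$, nor on $N^-(v_i)$ since $c$ satisfies (ii) at $v_i$. By Lemma~\ref{lem:boundary}, $b \notin c'(N[C])$, so $b$ is spare for every component of $H_{i+1}$ contained in $C$. Any other component $D$ of $H_{i+1}$ is a component of $H_i$ with $N[D] \cap C=\emptyset$, and keeps its spare color.

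In particular, $c'$ is a coloring of $G$. To reach it from $c$, first recolor one by one the vertices $w \in X$ with $c'(w)=s$. They form a stable set of $G$ and $s \notin c(N[C])$, so no conflict arises. Now every vertex colored $a$ has color $a$ in $c'$, so the remaining vertices of $X$ can be given color $a$ one by one. This takes at most $|X| \leq n-i+1$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Color $H$ greedily in the order $v_1,\ldots,v_n$. By Lemma~\ref{lem:order}, the resulting coloring $\gamma$ uses at most $tw(G)+1<k$ colors, so it is $1$-ready whatever the target $\alpha$ is. The only $(n+1)$-ready coloring is $\alpha$. By Lemma~\ref{lem:round}, every $k$-coloring $\alpha$ of $G$ is therefore at distance at most
\[
\sum_{i=1}^n (n-i+1)=\frac{n^2+n}{2}
\]
from $\gamma$. Since $\gamma$ does not depend on $\alpha$, any two $k$-colorings are at distance at most $n^2+n$.
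\end{proof}

Given a tree decomposition with bags of size at most $k-1$, the proof produces the recoloring sequence in polynomial time.

\section{Further work}

To our knowledge, Cereceda's conjecture remains open, although Bousquet and Heinrich~\cite{BH} proved a polynomial bound for each fixed degeneracy. In our proof, the size of the sets $N^-(v)$ only serves to provide the first spare color. Everything else rests on their being cliques, which has no evident substitute in a degeneracy ordering.

The choice of direction might still be useful, since an invariant only has to hold along paths that leave one well-chosen coloring. Does every $d$-degenerate graph have a $(d+1)$-coloring from which each $(d+2)$-coloring can be reached in $n$ rounds, each recoloring every vertex a number of times bounded in terms of $d$? A positive answer would imply the conjecture for $k=d+2$.

\end{document}
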